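\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rk}{rk}

\title[Zonotopal spaces and pure O-sequences]{Zonotopal spaces, matroid $h$-vectors, and Stanley's conjecture up to scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert function of a central zonotopal space is the $h$-vector of a matroid. Stanley conjectured in 1977 that every matroid $h$-vector is a pure O-sequence. We prove this conjecture up to scaling for every coloop-free matroid of rank $r$ whose series classes have at most $r/2+1$ elements. For all large $m$, the vector $m\cdot h$ is a sum of $m$ pure O-sequences, and $(1,mh_1,\ldots,mh_r)$ is itself a pure O-sequence. The reason is that $h$ lies in the interior of the cone spanned by the pure O-sequences, once the components of the matroid that are circuits have been split off. The bound $r/2+1$ is sharp for this. For an arbitrary matroid, the exact statement holds for the direct sum of two copies, and an asymptotic statement holds for the matroid itself.
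\end{abstract}

\maketitle

\section{Introduction}

Zonotopal algebra attaches graded spaces of polynomials to a list of vectors $X$. These spaces govern the box spline of $X$ and the lattice points of its zonotope \cite{AP,HR}. When $X$ is totally unimodular, Lenz \cite{Lenz} obtained a basis of the central space $\Pcal(X)$ from shifted Todd operators, with one polynomial for each lattice point of a slightly translated zonotope. This explains the dimension of $\Pcal(X)$. The basis is not homogeneous, and the main open problem about the space concerns its grading. Can the Hilbert function of $\Pcal(X)$ always be obtained by counting the divisors of a set of monomials of equal degree? For graphs, parking functions do this \cite{Merino,PS}. In general, and for abstract matroids, the question is Stanley's conjecture on $h$-vectors \cite{Stanley}.

The conjecture is known for cographic \cite{Merino}, cotransversal \cite{Oh13} and paving matroids \cite{MNRV}. It is also known in rank at most four \cite{HSZ,KS}, in corank two \cite{DKK}, and when the last entry of the $h$-vector is at most five \cite{CKV}. Recent work treats matroids that carry a cycle system or a relaxed version of one \cite{CDMPY,Oh26}. The conjecture is open for graphic matroids. For general matroids, the evidence consists of particular inequalities that have been proved separately for pure O-sequences and for $h$-vectors \cite{Chari,Hausel,Hibi,Swartz}.

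In this paper we consider the conjecture up to a positive multiple, as is done for Betti tables in Boij--S\"oderberg theory \cite{BS,Soderberg}. We prove it in this form under a single numerical hypothesis on the sizes of the series classes. No assumption is made on representability, rank or corank. As a consequence, every linear inequality that holds for pure O-sequences, known or not, holds for all matroid $h$-vectors.

\medskip
We now fix the notation. Throughout, $X$ is a loopless matroid of rank $d$ with $N$ elements, for instance a list of non-zero vectors spanning $\R^d$. We put $r:=N-d$ and
\begin{equation}
 h_X(q)=h_0+h_1q+\ldots+h_rq^r:=q^{r}\,T_X(1,1/q),
\end{equation}
where $T_X$ is the Tutte polynomial. The sequence $(h_0,\ldots,h_r)$ is the $h$-vector of the dual matroid, which has rank $r$ and no coloops. Every matroid $h$-vector arises in this way once trailing zeros are removed. The parallel classes of $X$ are the series classes of the dual. If $X$ is a list of vectors, then $h_X$ is the Hilbert series of
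\[
 \Pcal(X)=\spa\Bigl\{\prod\nolimits_{y\in Y}y \;:\; Y\subseteq X,\ \rk(X\setminus Y)=d\Bigr\},
\]
see \cite{AP,HR}. We identify a sequence with its generating polynomial and write $[s]:=1+q+\ldots+q^{s-1}$.

A \emph{pure order ideal} of degree $r$ is the set of all divisors of a non-empty finite set of monomials of degree $r$. The number of variables is arbitrary. If $f_i$ is the number of its monomials of degree $i$, then $(f_0,\ldots,f_r)$ is a \emph{pure O-sequence} of degree $r$. We refer to \cite{BMMNZ} for background. The following theorem is the prototype of the evidence mentioned above.

\begin{Theorem}[Hibi \cite{Hibi}, Chari \cite{Chari}]
\label{Thm:HibiChari}
Let $f$ be a pure O-sequence of degree $r$, or let $f=h_X$. Then $f_i\le f_{r-i}$ for $i\le r/2$, and $f_0\le f_1\le\ldots\le f_{\lfloor r/2\rfloor}$.
\end{Theorem}

We call a parallel class of $X$ \emph{isolated} if deleting it lowers the rank. Equivalently, it is a connected component of $X$, that is, a component of the dual that is a circuit. Let $X^\circ$ be obtained from $X$ by deleting all isolated classes, and let $r^\circ:=\abs{X^\circ}-\rk(X^\circ)$. We say that $X$ is \emph{balanced} if every parallel class of $X^\circ$ has at most $r^\circ/2+1$ elements.

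This condition is mild. The rank is at most the number of parallel classes, so
\begin{equation}
\label{eq:classes}
 r^\circ\ \ge\ \sum\nolimits_S(\abs S-1),
\end{equation}
where $S$ runs through the parallel classes of $X^\circ$. Hence at most one class can be too large. In particular, $X$ is balanced if it is simple, and more generally if the two largest classes of $X^\circ$ have the same size.

\begin{Theorem}[Main Theorem]
\label{Thm:Main}
Let $X$ be a balanced loopless matroid. For every sufficiently large integer $m$, the vector $m\cdot h_X$ is the sum of $m$ pure O-sequences of degree $r$. In particular,
\[
 (1,\ mh_1,\ mh_2,\ \ldots,\ mh_r)
\]
is a pure O-sequence.
\end{Theorem}

Stanley's conjecture is the assertion that $m=1$ works. In algebraic terms, the Main Theorem says that $m$ copies of the zonotopal algebra of $X$ have the Hilbert function of a direct sum of $m$ Artinian monomial level algebras. For graphs it reads as follows.

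\begin{Corollary}
\label{Cor:Graphs}
Let $G$ be a $2$-connected graph with $n$ vertices in which no series class has more than $(n+1)/2$ edges. For example, $G$ may be any $2$-connected, $3$-edge-connected graph, or a subdivision of such a graph in which all edges receive the same length. Then the $h$-vector of the graphic matroid of $G$ is an average of pure O-sequences.
\end{Corollary}

The next two corollaries make no assumption on the parallel classes.

\begin{Corollary}
\label{Cor:Double}
For every loopless matroid $X$, the conclusion of the Main Theorem holds for $X\oplus X$, that is, for the polynomial $h_X^2$.
\end{Corollary}

\begin{Corollary}
\label{Cor:Asymptotic}
For every loopless matroid $X$ there are pure O-sequences $f^{(m)}$ of degree $r$ such that $f^{(m)}_i/m\to h_i$ as $m\to\infty$, for $1\le i\le r$. Moreover, every linear inequality that holds for all pure O-sequences of degree $r$ holds for $h_X$.
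\end{Corollary}

So no linear inequality can refute Stanley's conjecture. The same is true of any inequality $\Phi(f_1,\ldots,f_r)\ge0$ with $\Phi$ continuous and positively homogeneous. For balanced matroids, no property of $(f_1,\ldots,f_r)$ that is invariant under scaling can refute it.

\begin{Remark}
Our starting point is the numerical content of Chari's decomposition of a matroid complex into PS-ears \cite{Chari}. We reprove what we need in Lemma~\ref{Lem:Ears}. Corollary~\ref{Cor:Asymptotic} follows quickly from that decomposition. The exact statement does not, because the cone spanned by the pure O-sequences is not closed and most ears lie outside it (Example~\ref{Ex:NotClosed}). The new step is to show that $h_X$ is an \emph{interior} point of this cone, which is Theorem~\ref{Thm:Interior}. The idea of attacking the conjecture through properties of the set of all pure O-sequences, rather than through a bijection, is due to H\`a, Stokes and Zanello \cite{HSZ}.
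\end{Remark}

\begin{Remark}
We do not prove Stanley's conjecture itself. We give no bound for $m$, and the order ideals that we use may have more than $d$ variables. For an unbalanced matroid we obtain only Corollaries~\ref{Cor:Double} and \ref{Cor:Asymptotic}.
\end{Remark}

\subsection*{Organisation of the article}
In Section~\ref{Sec:DelCon} we use deletion and contraction to write $h_X$ as a sum of ears. We then introduce the relevant cones and state a sharp geometric form of the Main Theorem. Section~\ref{Sec:Examples} contains examples. In Section~\ref{Sec:Pure} we prove a criterion for a polynomial to be an interior point of the cone of pure O-sequences. In Section~\ref{Sec:Proofs} we verify this criterion for matroids and deduce the results above.

\section{Deletion-contraction, cones, and a sharp form of the Main Theorem}
\label{Sec:DelCon}

\subsection{Deletion, contraction and ears}
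Let $S$ be a parallel class of $X$ with $s$ elements. Both $X\setminus S$ and $X/S$ are loopless. Applying the recursion for the Tutte polynomial to the elements of $S$ in turn gives
\begin{equation}
\label{eq:DelCon}
 h_X=\begin{cases}
 [s]\,h_{X/S}+q^s\,h_{X\setminus S}&\text{if $S$ is not isolated,}\\
 [s]\,h_{X/S}&\text{if $S$ is isolated.}
 \end{cases}
\end{equation}
For the empty matroid, $h_X=1$. By induction, every term on the right-hand side of \eqref{eq:DelCon} has degree exactly $r$.

\begin{Definition}
An \emph{ear} with \emph{shift} $k\ge0$ and \emph{sides} $a_1,\ldots,a_c\ge 0$ is the polynomial
\[
 q^k\,[a_1+1]\cdots[a_c+1].
\]
Its degree is $k+a_1+\ldots+a_c$. The ear is \emph{complete} if its sides can be ordered so that
\[
 a_i\le k+a_1+\ldots+a_{i-1}\qquad\text{for all } i.
\]
\end{Definition}

Let $\emptyset=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_d=X$ be a maximal chain of flats. Its \emph{layers} $D_i:=F_i\setminus F_{i-1}$ are unions of parallel classes. A set $Y\subseteq X$ is \emph{admissible} for this chain if it is a union of parallel classes and contains no whole layer. To such a set we attach the ear
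\begin{equation}
 e_Y:=q^{\abs Y}\prod_{i=1}^d\bigl[\,\abs{D_i\setminus Y}\,\bigr],
\end{equation}
which has degree $r$.

\begin{Lemma}
\label{Lem:Ears}
The polynomial $h_X$ is a sum of ears of degree $r$. For every maximal chain of flats and every admissible set $Y$, there is such a sum in which $e_Y$ occurs.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{eq:DelCon} by induction on $N$.

For the second, note that the sets $F_i\setminus Y$ form a strictly increasing chain of flats of $X\setminus Y$. Hence $X\setminus Y$ has rank $d$ and this chain is maximal. Delete the parallel classes in $Y$ one at a time. None of them is isolated when it is deleted. By \eqref{eq:DelCon} and the first claim, $h_X-q^{\abs Y}h_{X\setminus Y}$ is a sum of ears of degree $r$.

Now $D_1\setminus Y$ is a parallel class of $X\setminus Y$. Its contraction has a maximal chain of flats with layers $D_2\setminus Y,\ldots,D_d\setminus Y$. So \eqref{eq:DelCon} and induction on $d$ show that $h_{X\setminus Y}-\prod_i[\,\abs{D_i\setminus Y}\,]$ is a sum of ears of degree $r-\abs Y$. Here, as above, the empty sum is allowed.
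\end{proof}

\subsection{The cone of pure O-sequences}
Let $V_r$ be the space of real polynomials in $q$ of degree at most $r$. Let $C_r\subseteq V_r$ be the set of finite non-negative linear combinations of pure O-sequences of degree $r$, and let $K_r$ be its closure. Since $C_r$ is convex, $C_r$ and $K_r$ have the same interior \cite[Theorem~6.3]{Rockafellar}. In particular, every interior point of $K_r$ lies in $C_r$.

Ears are limits of multiples of pure O-sequences, so Lemma~\ref{Lem:Ears} places $h_X$ in $K_r$. The difficulty is to absorb the error that is made in passing to the limit. The next theorem determines exactly when there is room to do so in every direction.

\begin{Theorem}
\label{Thm:Interior}
Let $X$ be a loopless matroid without isolated classes. Then $h_X$ is an interior point of $K_r$ if and only if every parallel class of $X$ has at most $r/2+1$ elements.
\end{Theorem}

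The proof finds a complete ear $e_Y$ whose shift $k$ is at most $r/2+1$. We will see that a complete ear can be perturbed arbitrarily in degrees $k,\ldots,r$ without leaving $K_r$. The remaining degrees are controlled by showing that $h_0<h_1<\ldots<h_{k-1}$.

\section{Examples}
\label{Sec:Examples}

\begin{Example}
Let $X$ consist of two copies of each of $(1,0)$, $(0,1)$ and $(1,1)$. Then $r=4$, and \eqref{eq:DelCon} gives
\[
 h_X=[2][4]+q^2[2][2]=(1,2,2,2,1)+(0,0,1,2,1)=(1,2,3,4,2).
\]
The second ear is complete, and it decomposes further:
\[
 (0,0,1,2,1)=\tfrac16\,(0,0,6,4,1)+\tfrac13\,(0,0,0,4,1)+\tfrac12\,(0,0,0,0,1).
\]
The three vectors on the right belong to $K_4$ by Lemma~\ref{Lem:Blocks}. They are linearly independent and their coefficients are positive. So the last three entries of $h_X$ can be varied freely by small amounts. The third of these vectors is an ear, but the first two come from designs with many variables.
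\end{Example}

\begin{Example}
\label{Ex:NotClosed}
The vector $(1,1,1,2)=[4]+q^3$ is a sum of two ears of degree three, so it lies in $K_3$. It does not lie in $C_3$. Indeed, every pure O-sequence of degree three satisfies $f_1\ge f_0$, with equality only for $(1,1,1,1)$. So being a sum of ears does not imply the conclusion of the Main Theorem. No ear with positive shift lies in $C_r$ either, since its constant term vanishes.
\end{Example}

\begin{Example}
Matroid $h$-vectors are Hilbert functions of level algebras \cite{Stanley}, but this does not imply even Corollary~\ref{Cor:Asymptotic}. The partial derivatives of all orders of $x_1^3+\ldots+x_5^3$ give a Gorenstein algebra with Hilbert function $(1,5,5,1)$. A monomial of degree three has at most three divisors of degree two, so $f_2\le 3f_3$ on $K_3$. Hence $(1,5,5,1)\notin K_3$.
\end{Example}

\section{Pure O-sequences and their perturbations}
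\label{Sec:Pure}

No matroids occur in this section. We use two standard operations on pure order ideals in disjoint sets of variables.

First, the set of all products of their elements is a pure order ideal. So a product of pure O-sequences is a pure O-sequence, and
\begin{equation}
\label{eq:Product}
 K_s\cdot K_r\subseteq K_{r+s}.
\end{equation}
Second, if the order ideals have the same degree, then their union is a pure order ideal. Its entries $f_i$ with $i\ge1$ are the sums of the corresponding entries.

For $0\le j\le r$ we put
\[
 B^r_j:=\sum_{i=j}^r\binom ri q^i
 \qquad\text{and}\qquad
 W^r_j:=\spa\{q^j,\ldots,q^r\}.
\]

\begin{Lemma}
\label{Lem:Blocks}
The cone $K_r$ contains all ears of degree $r$ and the polynomials $B^r_0,\ldots,B^r_r$.
\end{Lemma}

\begin{proof}
The polynomials $[a+1]$ and $1+pq$ are pure O-sequences for all integers $a\ge0$ and $p\ge1$. Hence so is
\begin{equation}
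\label{eq:Approx}
 (1+pq)^k\,[a_1+1]\cdots[a_c+1].
\end{equation}
Dividing by $p^k$ and letting $p\to\infty$ gives the ear with shift $k$ and sides $a_1,\ldots,a_c$.

For $B^r_j$ we use the Reed--Solomon construction of orthogonal arrays. Let $p\ge r$ be a prime and fix distinct elements $t_1,\ldots,t_r\in\F_p$. Take variables $x_{u,v}$ with $1\le u\le r$ and $v\in\F_p$. Consider the pure order ideal generated by the monomials
\[
 x_{1,\varphi(t_1)}\cdots x_{r,\varphi(t_r)},
\]
where $\varphi$ runs through the $p^j$ polynomials over $\F_p$ of degree less than $j$. On any $i$ of the points $t_u$, these polynomials take exactly $p^{\min(i,j)}$ different tuples of values. So the order ideal has $\binom ri p^{\min(i,j)}$ monomials of degree $i$. Now divide by $p^j$ and let $p\to\infty$.
\end{proof}

For $f\in K_r$ we define the set of directions in which $f$ can be moved both ways:
\[
 L(f):=\{u\in V_r \;:\; f+\delta u\in K_r\text{ whenever $\abs\delta$ is sufficiently small}\}.
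\]
By convexity, $L(f)$ is a linear subspace. It contains $f$, and it equals $V_r$ if and only if $f$ is an interior point of $K_r$.

\begin{Lemma}
\label{Lem:L}
Let $f\in K_r$.
\begin{enumerate}
\item If $g\in K_r$ and $f-\varepsilon g\in K_r$ for some $\varepsilon>0$, then $L(g)\subseteq L(f)$. In particular, $g\in L(f)$.
\item If $g\in K_s$, then $g\cdot L(f)\subseteq L(gf)$, where $gf$ is regarded as an element of $K_{r+s}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), write $f+\delta u=(f-\varepsilon g)+\varepsilon\bigl(g+(\delta/\varepsilon)u\bigr)$. Part (2) follows from \eqref{eq:Product}.
\end{proof}

\begin{Lemma}
\label{Lem:Upper}
Let $0\le a\le p$ and $r=p+a$. Then $L(q^p[a+1])\supseteq W^r_p$.
\end{Lemma}

\begin{proof}
Comparing coefficients, we find
\[
 q^p[a+1]=\binom rp^{-1}B^r_p+\sum_{j=p+1}^r\left(\binom rj^{-1}-\binom r{j-1}^{-1}\right)B^r_j .
\]
Since $p\ge r/2$, the numbers $\binom rj$ decrease strictly for $p\le j\le r$. So all coefficients in this expansion are positive. By Lemmas~\ref{Lem:Blocks} and \ref{Lem:L}(1), the space $L(q^p[a+1])$ contains $B^r_p,\ldots,B^r_r$. These polynomials form a basis of $W^r_p$.
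\end{proof}

\begin{Proposition}
\label{Prop:Complete}
If $e$ is a complete ear of degree $r$ with shift $k$, then $L(e)\supseteq W^r_k$.
\end{Proposition}

\begin{proof}
We use induction on the number of sides. If there are none, then $e=q^k$ and $r=k$, and the claim is clear.

Otherwise $e=[a+1]\,e'$, where $e'$ is a complete ear with shift $k$ and degree $p=r-a$, and $a\le p$. By induction, $L(e')\supseteq W^p_k$. Lemma~\ref{Lem:L}(2) gives
\begin{equation}
\label{eq:LowPart}
 q^i[a+1]\in L(e)\qquad\text{for } k\le i\le p .
\end{equation}
The case $i=p$ shows that $e-\varepsilon q^p[a+1]\in K_r$ for some $\varepsilon>0$. The polynomial $q^p[a+1]$ is an ear of degree $r$, so it lies in $K_r$. Lemmas~\ref{Lem:L}(1) and \ref{Lem:Upper} now give
\[
 L(e)\supseteq L(q^p[a+1])\supseteq W^r_p .
\]
The polynomials in \eqref{eq:LowPart} have lowest terms $q^k,\ldots,q^p$. Together with $W^r_p$ they therefore span $W^r_k$.
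\end{proof}

\begin{Proposition}
\label{Prop:Criterion}
Let $f\in K_r$, and let $e$ be a complete ear of degree $r$ with shift $k$. Suppose that $f-e\in K_r$ and that $0<f_0<f_1<\ldots<f_{k-1}$. Then $f$ is an interior point of $K_r$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{Prop:Complete} and Lemma~\ref{Lem:L}(1), we have $L(f)\supseteq W^r_k$. Put $f_{-1}:=0$ and
\[
 g:=\sum_{j=0}^{k-1}(f_j-f_{j-1})\,q^j[r-j+1].
\]
This is a combination of ears of degree $r$ with positive coefficients. It agrees with $f$ in all degrees less than $k$, so $f-g\in W^r_k\subseteq L(f)$. Hence $g\in L(f)$, and $f-\varepsilon g\in K_r$ for some $\varepsilon>0$. By Lemma~\ref{Lem:L}(1), each of the ears $q^j[r-j+1]$ with $0\le j<k$ lies in $L(f)$. Together with $W^r_k$ they span $V_r$.
\end{proof}

It remains to pass from real to integer combinations. The following is a standard argument about finitely generated semigroups (cf.\ \cite{Khovanskii}). What has to be checked is that pure O-sequences generate the whole lattice.

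\begin{Lemma}
\label{Lem:Integer}
Let $f$ be an interior point of $K_r$ with integer coefficients and $f_0=1$. For every sufficiently large integer $m$, the vector $mf$ is a sum of $m$ pure O-sequences of degree $r$.
\end{Lemma}

\begin{proof}
For $0\le j\le r$, the monomials $x^{r-i}y^i$ with $0\le i\le j$ generate a pure order ideal with O-sequence
\[
 g_j=\sum_{i=0}^jq^i[r-i+1].
\]
The polynomials $q^j[r-j+1]$ form a $\Z$-basis of the lattice of integer polynomials in $V_r$. Hence so do $g_0,\ldots,g_r$.

For small $\varepsilon>0$, the point $f-\varepsilon(g_0+\ldots+g_r)$ is still an interior point of $K_r$, so it lies in $C_r$. Therefore $f=\sum_{j=0}^n\lambda_jg_j$ for some $n\ge r$, further pure O-sequences $g_{r+1},\ldots,g_n$ of degree $r$, and real numbers $\lambda_j>0$. The integer vector
\[
 mf-\sum_{j=0}^n\lfloor m\lambda_j\rfloor\,g_j
\]
is bounded independently of $m$. So it equals $\sum_{j=0}^r z_jg_j$ with integers $z_j$ that are bounded independently of $m$. For large $m$ we have $\lfloor m\lambda_j\rfloor+z_j\ge0$ for all $j\le r$. Thus $mf$ is a sum of pure O-sequences of degree $r$. Comparing constant terms shows that there are exactly $m$ summands.
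\end{proof}

\section{Proofs}
\label{Sec:Proofs}

For the next two lemmas, let $X$ be a non-empty balanced loopless matroid without isolated classes. Then $X$ has at least two parallel classes. Let $S_1$ be a largest class, and let $S_2$ be a largest class among the others. Put $\sigma:=\abs{S_1}$, so that
\begin{equation}
\label{eq:Balanced}
 2\abs{S_2}\le2\sigma\le r+2 .
\end{equation}

Since $S_2$ is not isolated, $X\setminus S_2$ has rank $d$. Choose a maximal chain of flats of $X\setminus S_2$ whose flat of rank one is $S_1$, and take closures in $X$. We obtain a maximal chain of flats of $X$ with first layer $D_1=S_1$, for which $S_2$ is admissible.

Among the admissible sets $Y$ with
\[
 S_2\subseteq Y\qquad\text{and}\qquad 2\abs Y\le r+2,
\]
choose one that is maximal under inclusion. Such a set exists by \eqref{eq:Balanced}. Put $k:=\abs Y$ and $a_i:=\abs{D_i\setminus Y}-1$. The set $Y$ is disjoint from $S_1$, because $S_1$ is a whole layer. So
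\begin{equation}
\label{eq:Degree}
 a_1=\sigma-1\qquad\text{and}\qquad r=k+a_1+\ldots+a_d .
\end{equation}

\begin{Lemma}
\label{Lem:Choice}
The ear $e_Y$ is complete.
\end{Lemma}

\begin{proof}
\emph{Case 1: every set $D_i\setminus Y$ is a single parallel class.} For $i\ge2$ we have $a_i<\abs{S_2}\le k$. By \eqref{eq:Balanced} and \eqref{eq:Degree},
\[
 a_1\le r-a_1=k+a_2+\ldots+a_d .
\]
So the order $a_2,\ldots,a_d,a_1$ shows that $e_Y$ is complete.

\emph{Case 2: some set $D_i\setminus Y$ contains at least two parallel classes.} Consider any such $i$. Then $i\ge2$. Let $x$ be the size of a smallest class in $D_i\setminus Y$, so that
\[
 2x\le a_i+1\qquad\text{and}\qquad x\le a_1+1 .
\]
Adding this class to $Y$ gives another admissible set. By the maximality of $Y$ and by \eqref{eq:Degree},
\[
 2(k+x)\ge r+3\ge k+a_1+a_i+3,
\]
that is, $k\ge a_1+a_i+3-2x$. The first bound on $x$ gives $a_1<k$, and the second gives $a_i<k+a_1$.

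If $D_j\setminus Y$ is a single class, then $a_j\le a_1<k$. Thus $a_1\le k$, and $a_j\le k+a_1$ for all $j$. So any order that begins with $a_1$ shows that $e_Y$ is complete.
\end{proof}

\begin{Lemma}
\label{Lem:Increase}
The coefficients of $h_X$ satisfy $0<h_0<h_1<\ldots<h_{k-1}$.
\end{Lemma}

\begin{proof}
Call a polynomial $q^u+q^{u+1}+\ldots+q^w$ with $u\le w$ a \emph{string} that starts at $u$ and ends at $w$. The Clebsch--Gordan identity
\begin{equation}
\label{eq:CG}
 [s][t]=\sum_{v=0}^{\min(s,t)-1}q^v\,[s+t-1-2v]
\end{equation}
shows, by induction on the number of sides, that an ear of degree $r$ with shift $l$ is a sum of strings with $u+w=r+l$. All these strings have $w\ge r/2$.

Fix $j$ with $0\le j\le k-1$. Then $j\le r/2$, so none of these strings ends at $j-1$. Put $h_{-1}:=0$. For any decomposition of $h_X$ into ears of degree $r$, and of these ears into such strings, $h_j-h_{j-1}$ is therefore the number of strings that start at $j$. We have to find a decomposition that contains one.

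List the parallel classes in $Y$ in any order. There is an initial segment of this list, with union $Y'$ and next class $S$, such that
\[
 \abs{Y'}\le j<\abs{Y'}+\abs S .
\]
The set $Y'$ is admissible, so $e_{Y'}$ occurs in a decomposition of $h_X$ by Lemma~\ref{Lem:Ears}. The class $S$ lies in $D_i\setminus Y'$ for some $i\ge2$. Hence $e_{Y'}$ has the two factors $[\sigma]$ and $[t]$, where $t=\abs{D_i\setminus Y'}$, and both $\sigma$ and $t$ are at least $\abs S$.

Expand $[\sigma][t]$ by \eqref{eq:CG}. The term with $v=j-\abs{Y'}$ is present, because $v\le\abs S-1$. Multiply this term by $q^{\abs{Y'}}$ and by the remaining factors of $e_{Y'}$. The result has lowest term $q^j$, so its expansion by \eqref{eq:CG} contains a string that starts at $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Interior}]
If $X$ is empty, then $h_X=1$ is an interior point of $K_0=[0,\infty)$. So let $X$ be non-empty.

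Suppose that all parallel classes have at most $r/2+1$ elements, and choose $Y$ as above. By Lemmas~\ref{Lem:Ears} and \ref{Lem:Blocks}, both $h_X$ and $h_X-e_Y$ lie in $K_r$. Lemmas~\ref{Lem:Choice} and \ref{Lem:Increase} provide the other hypotheses of Proposition~\ref{Prop:Criterion}. Hence $h_X$ is an interior point.

Conversely, let $S$ be a parallel class with $s>r/2+1$ elements. The polynomial $h_{X/S}$ has degree $p:=r-s+1$, and $p<s-1=r-p$. By \eqref{eq:DelCon},
\[
 h_p=h_{X/S}(1)=h_{r-p}.
\]
The linear form $f\mapsto f_{r-p}-f_p$ is non-zero, and it is non-negative on $K_r$ by Hibi's part of Theorem~\ref{Thm:HibiChari}. It vanishes at $h_X$, so $h_X$ lies on the boundary of $K_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (Main Theorem)]
The isolated classes are direct summands of $X$. So $X^\circ$ has no isolated classes, and \eqref{eq:DelCon} gives
\[
 h_X=h_{X^\circ}\prod_{S\text{ isolated}}[\,\abs S\,].
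\]
By Theorem~\ref{Thm:Interior} and Lemma~\ref{Lem:Integer}, the vector $m\,h_{X^\circ}$ is a sum of $m$ pure O-sequences of degree $r^\circ$ for all large $m$. Multiplying each of them by the pure O-sequence $\prod_S[\,\abs S\,]$ proves the first claim. For the second, realise the $m$ summands in disjoint sets of variables and take the union of the order ideals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Graphs}]
Let $X$ be the dual of the graphic matroid of $G$. It is loopless and connected, and $r=n-1$. Its parallel classes are the series classes of $G$, and $r/2+1=(n+1)/2$. If $X$ has an isolated class, then $X^\circ$ is empty. Otherwise $X^\circ=X$. In both cases $X$ is balanced, and the Main Theorem applies. In the two examples there are at least two series classes and all of them have the same size, so \eqref{eq:classes} gives the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Double}]
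We have $(X\oplus X)^\circ=X^\circ\oplus X^\circ$. This matroid is empty or has two largest parallel classes of the same size. By \eqref{eq:classes}, $X\oplus X$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Asymptotic}]
Write $h_X$ as a sum of ears by Lemma~\ref{Lem:Ears}. Choose positive integers $p=p(m)$ with $p\to\infty$ and $p^r/m\to0$. For each ear in the sum, with shift $k$, take $\lfloor m/p^k\rfloor$ copies of the pure O-sequence \eqref{eq:Approx}. Let $g^{(m)}$ be the sum of all these copies. Then $g^{(m)}/m\to h_X$.

For large $m$, realise the copies in disjoint sets of variables and let $f^{(m)}$ be the O-sequence of the union. It agrees with $g^{(m)}$ in all positive degrees, which proves the first claim.

The second claim follows from $h_X\in K_r$. Inequalities with a constant term are included, since $f_0=h_0=1$.
\end{proof}

\begin{thebibliography}{99}

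\bibitem{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384.

\bibitem{BMMNZ} M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig, U.~Nagel, and F.~Zanello, \emph{On the shape of a pure O-sequence}, Mem. Amer. Math. Soc. \textbf{218} (2012), no.~1024.

\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 85--106.

\bibitem{Chari} M.~K. Chari, \emph{Two decompositions in topological combinatorics with applications to matroid complexes}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3925--3943.

\bibitem{CKV} A.~Constantinescu, T.~Kahle, and M.~Varbaro, \emph{Generic and special constructions of pure O-sequences}, Bull. Lond. Math. Soc. \textbf{46} (2014), 924--942.

\bibitem{CDMPY} S.~Corry, A.~Dochtermann, S.~McClain, D.~Perkinson, and L.~Yi, \emph{Cycle systems, coparking functions, and $h$-vectors of matroids}, arXiv:2509.11460.

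\bibitem{DKK} J.~A. De Loera, Y.~Kemper, and S.~Klee, \emph{$h$-vectors of small matroid complexes}, Electron. J. Combin. \textbf{19} (2012), no.~1, Paper 14.

\bibitem{HSZ} H.~T. H\`a, E.~Stokes, and F.~Zanello, \emph{Pure O-sequences and matroid $h$-vectors}, Ann. Comb. \textbf{17} (2013), 495--508.

\bibitem{Hausel} T.~Hausel, \emph{Quaternionic geometry of matroids}, Cent. Eur. J. Math. \textbf{3} (2005), 26--38.

\bibitem{Hibi} T.~Hibi, \emph{What can be said about pure O-sequences?}, J. Combin. Theory Ser. A \textbf{50} (1989), 319--322.

\bibitem{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011), 847--894.

\bibitem{Khovanskii} A.~G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem{KS} S.~Klee and J.~A. Samper, \emph{Lexicographic shellability, matroids, and pure order ideals}, Adv. in Appl. Math. \textbf{67} (2015), 1--19.

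\bibitem{Lenz} M.~Lenz, \emph{Lattice points in polytopes, box splines, and Todd operators}, arXiv:1305.2784.

\bibitem{Merino} C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AA} (2001), 245--255.

\bibitem{MNRV} C.~Merino, S.~D. Noble, M.~Ram\'{\i}rez-Ib\'a\~nez, and R.~Villarroel-Flores, \emph{On the structure of the $h$-vector of a paving matroid}, European J. Combin. \textbf{33} (2012), 1787--1799.

\bibitem{Oh13} S.~Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and pure O-sequences}, Electron. J. Combin. \textbf{20} (2013), no.~3, Paper 14.

\bibitem{Oh26} S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446.

\bibitem{PS} A.~Postnikov and B.~Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3109--3142.

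\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{Soderberg} J.~S\"oderberg, \emph{Graded Betti numbers and $h$-vectors of level modules}, arXiv:math/0612047.

\bibitem{Stanley} R.~P. Stanley, \emph{Cohen--Macaulay complexes}, in: Higher Combinatorics (M.~Aigner, ed.), Reidel, Dordrecht, 1977, pp.~51--62.

\bibitem{Swartz} E.~Swartz, \emph{$g$-elements of matroid complexes}, J. Combin. Theory Ser. B \textbf{88} (2003), 369--375.

\end{thebibliography}

\end{document}
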